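\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{\scshape The extinction threshold for Brownian snails\\ with removal in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Poisson system of Brownian particles of density $\lambda$ on $\bbR$, in which an infection passes instantly between particles at distance at most 1 and each infected particle is removed after an independent copy of a lifetime $L$. Hartarsky and Lichev proved that the infection dies out when $L$ is exponential. We locate the threshold for extinction up to a universal constant: the infection dies out if $\lambda\sqrt t\,\bbP(L>t)$ is eventually below a small constant, and it survives with positive probability if this quantity is eventually above a large one. In particular, $\bbE\sqrt L<\infty$ gives extinction at all densities, and the exponent $1/2$ is optimal. For exponential lifetimes of small rate $\alpha$, we also show that the tail of the extinction time decays at rate $\exp(-\Theta(\lambda/\sqrt\alpha))$.
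\end{abstract}

\section{Introduction}

In a spatial susceptible/infected/removed (SIR) epidemic, the infection has to keep finding new individuals, since each of them is infectious only once. On the line there are only two directions in which to look, and one expects the epidemic to stop. We ask how long individuals must remain infectious for this expectation to fail, and how long the epidemic lasts when it does stop.

We work with the Brownian snails of Grimmett and Li \cite{GL}. Let us first recall what is known for the simpler models with \emph{delay}, in which particles do not move until they are infected. With geometric or exponential lifetimes, extinction in one dimension was proved for the frog model by Alves, Machado and Popov \cite{AMP} and for delayed snails in \cite{GL}. Carvalho and Machado \cite{CM} found that frogs on $\bbZ$ can survive if their geometric lifetimes have a random parameter. Their threshold corresponds to a lifetime tail of order $t^{-1/2}$, and it was extended to other families of laws in \cite{CMR,RCM}. With delay, each particle has a range that does not depend on the rest of the epidemic, so survival is a percolation question about independent random intervals.

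Without delay this reduction is lost, and so is monotonicity. For random walks on $\bbZ^d$, linear growth without removal is due to Kesten and Sidoravicius \cite{KS}, and survival at small removal rates for $d\ge2$ to Dauvergne and Sly \cite{DS2}. The latter was recently proved for Brownian snails by Sepehri and Afshar \cite{SA1}. In one dimension, Hartarsky and Lichev \cite{HL} proved extinction with an exponential tail for all densities and removal rates, answering a question of \cite{GL} (see also the remark on dimension 1 in \cite{DS2}). Their argument compares the linear number of infections with the total time that they last, and so it needs lifetimes with finite mean. To our knowledge it is the strongest result so far for the one-dimensional model, and no survival result was known there.

\subsection{The model}
Fix $\lambda>0$ and a random variable $L$ with values in $(0,\infty)$. Susceptible particles start from a Poisson process of intensity $\lambda$ on $\bbR$, and one infected particle starts at $0$. All particles follow independent standard Brownian motions. A susceptible particle is infected as soon as it is within distance 1 of an infected one. A particle infected at time $t$ stays infected during $[t,t+L']$, where $L'$ is its own independent copy of $L$, and is then removed. The \emph{extinction time} $\tau\in(0,\infty]$ is the supremum of the times at which some particle is infected. The model of \cite{GL,HL} is the case where $L$ is exponential with rate $\alpha$. Set
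\[\underline\beta=\liminf_{t\to\infty}\sqrt t\,\bbP(L>t),\qquad \overline\beta=\limsup_{t\to\infty}\sqrt t\,\bbP(L>t).\]

\subsection{The results}
Our main result makes no assumption on the law of $L$.

\begin{theorem}\label{thm:main}
There are universal constants $0<c<C<\infty$ such that, for every $\lambda>0$ and every $L$:
\begin{enumerate}[label=(\roman*)]
\item if $\lambda\overline\beta<c$, then $\tau<\infty$ almost surely;
\item if $\lambda\underline\beta>C$, then $\bbP(\tau=\infty)>0$.
\end{enumerate}
\end{theorem}

Suppose that the limit $\beta=\underline\beta=\overline\beta\in[0,\infty]$ exists. Then the infection dies out at every density if and only if $\beta=0$, and it can survive at every density if and only if $\beta=\infty$. In the remaining case both phases occur, and the change takes place at densities of order $1/\beta$. Note that $\bbE\sqrt L<\infty$ implies $\beta=0$.

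For exponential lifetimes, \cite[Theorem 1]{HL} states that $\bbP(\tau\ge T)\le e^{-\gamma T}$ for some $\gamma>0$ and all large $T$. As $\alpha\to0$, its proof gives $\log(1/\gamma)=O(\alpha^{-1}\log(1/\alpha))$. We determine the correct order.

\begin{theorem}\label{thm:rate}
There are universal constants $0<c<C<\infty$ with the following property. Let $\lambda>0$, and let $L$ be exponential with rate $\alpha$, where $\alpha$ is small enough depending on $\lambda$. Then, for all $T\ge0$,
\[c\exp\left(-e^{-c\lambda/\sqrt\alpha}\,T\right)\le\bbP(\tau\ge T)\le C\exp\left(-e^{-C\lambda/\sqrt\alpha}\,T\right).\]
In particular, $\log\bbE\tau=\Theta(\lambda/\sqrt\alpha)$ as $\alpha\to0$.
\end{theorem}

\begin{remark}[Scope]
The constants $c$ and $C$ do not match. In the absence of monotonicity, we do not know whether there is a single critical density when $0<\beta<\infty$. Theorem~\ref{thm:main} also leaves open the tails that oscillate between its two regimes. The proofs use that transmission is instantaneous.
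\end{remark}

Several ingredients have precedents. Bounding the duration of an infection by the sum of the available lifetimes is the idea behind \cite{HL} and the remark in \cite{DS2}. The Poisson description of the unexplored particles is used in \cite{DS1,DS2} and, for Brownian particles, in \cite{SA1,SA2}. Lemma~\ref{lem:square} adapts Gou\'er\'e's recursion for the Boolean model \cite{Gou}. In Section~\ref{sec:rate} we compare the front with straight lines and weight the particles behind it exponentially, as is done for fronts without removal in \cite{BR,CQR}.

\section{Exploring the epidemic}\label{sec:setup}

\paragraph{Rounds}
Let $\mu$ be the measure on paths $\omega:[0,\infty)\to\bbR$ given by Brownian motion started from $\lambda$ times Lebesgue measure. Under $\mu$, the position at a fixed time again has intensity $\lambda$, and the increments forwards and backwards from that time are independent Brownian motions. A \emph{mark} is a pair $(L,W)$, where $W$ is a Brownian motion from $0$ independent of $L$. Let $\cM$ be its law. The susceptible \emph{particles} $(\omega,L,W)$ form a Poisson process with intensity $\nu=\mu\otimes\cM$. A particle follows $\omega$ until its infection, and $W$ gives its subsequent displacement. Thus, if its \emph{infection point} is $(t,y)$, it infects others in the \emph{zone}
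\[\{(t+s,x):0\le s\le L,\ |x-y-W(s)|\le1\}.\]
Appendix~\ref{app} checks that this gives the model above and that finitely many particles are infected in bounded time. In particular, $\tau=\infty$ if and only if infinitely many particles are infected.

A \emph{state} is a pair $(D,V)$, where $D$ is a compact subset of space-time $[0,\infty)\times\bbR$ and $V$ is a measurable set of possible particles. We explore from it as follows, using only the Poisson particles in $V$. Set $D_{-1}=\varnothing$, $D_0=D$ and $t_0=0$. In \emph{round} $k\ge1$, let $t_k$ be the first time at which the path of a particle not yet infected meets $D_{k-1}$, and stop if there is none. Infect all the particles which meet $D_{k-1}$ at time $t_k$, and add their zones to $D_{k-1}$ to obtain $D_k$. The times $t_k$ are non-decreasing. For the original epidemic, $D$ is the zone of the initial particle and $V$ is everything. The next lemma is proved in Appendix~\ref{app}.

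\begin{lemma}\label{lem:markov}
Interrupt the exploration in one of the following ways, and let $k$ be the last round performed:
\begin{enumerate}[label=(\alph*),nosep]
\item after a round which is a stopping time;
\item after all rounds up to a fixed time $t$;
\item as soon as the next round would not be strictly earlier than the first time $\sigma$ at which $D_k$ meets $[x,\infty)$, for a fixed $x$.
\end{enumerate}
Given the particles infected so far, if there are finitely many, the others form a Poisson process with intensity $\nu$ restricted to a set $V'\subset V$. It consists of the particles of $V$ whose path avoids $D_{k-1}$ during $[0,t_k]$ and also avoids $D_k$ during $[0,t]$ in case (b), or during $[0,\sigma)$ in case (c).

Moreover, in the original epidemic, given the earlier rounds and the infection points of round $k$, the marks of round $k$ are independent with law $\cM$.
\end{lemma}

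The exploration therefore continues from the \emph{residual state} $(D_k,V')$.

\paragraph{Chains}
A \emph{chain} is a sequence of particles, infected in strictly increasing rounds, each with its infection point in the zone of the previous one. We identify it with its sequence of infection points. Continuity of paths gives the following, by induction along the chain.
\begin{enumerate}[label=(O)]
\item Let a chain go from $(t,y)$ to $(t',y')$ and have at least two particles. If $\omega(t)\ge y$ and $\omega$ avoids the zones of all but its last particle up to time $t'$, then $\omega(t')>y'$.
\end{enumerate}
In the original epidemic, every infected particle ends a chain from the initial one. Hence a particle which starts to the right of $0$ and is still susceptible at time $t$ is then strictly to the right of all zones.

\section{Proof of Theorem~\ref{thm:main}(i)}
We bound the probability that a chain crosses a parabolic box. A quadratic recursion shows that it is small at all scales when the density is very low. We then double the density repeatedly. For this, observe that a chain leaves behind a region in which the density is at most halved, so the previous step applies there. Consequently, a front which has stopped on one scale is unlikely to be restarted from behind on the next. Since it has many opportunities to stop, the probability of stopping grows from scale to scale, however small it is initially.

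\paragraph{Sizes and boxes}
The \emph{size} of a particle is $S=\max(\sqrt L,\,1+\max_{s\le L}|W(s)|)$. A step of a chain out of this particle has duration at most $S^2$ and length at most $S$. Define
\[h(\ell)=\frac{\bbE[\min(S,\ell)^2]}{\ell}=\frac2\ell\int_0^\ell x\,\bbP(S>x)\,\md x.\]
By scaling, $S\le1+M\sqrt L$, where $M$ is independent of $L$ and distributed as $\max(1,\max_{[0,1]}|W|)$. Conditioning on $M$ and using the reverse Fatou lemma, we get $\limsup_{x\to\infty} x\bbP(S>x)\le\overline\beta\,\bbE M$ when $\overline\beta<\infty$. So it suffices to prove extinction under the assumption
\begin{equation}\label{eq:h}
\lambda\limsup_{\ell\to\infty}h(\ell)\le\eta,
\end{equation}
for a small universal $\eta>0$. As $h(\ell)\le\ell$, this also gives $\sup h<\infty$.

Let $Q=[s,s']\times I$ be a rectangle and $\kappa\in(0,\lambda]$. A state $(D,V)$ is \emph{$\kappa$-sparse on $Q$} if the paths of all particles in $V$ belong to a set $U$ with two properties. Membership of $U$ depends only on $\omega|_{[0,s]}$, and for $t\in(s,s']$ the density $u(t,\cdot)$ of the measure $\mu(U\cap\{\omega(t)\in\cdot\})$ is at most $\kappa$ on $I$. Sparseness is preserved by shrinking $V$ or $Q$, and so it passes to residual states. Every state is $\lambda$-sparse everywhere.

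Suppose that $s'-s\le|I|^2$. A Brownian path which visits $Q$ is in $I$ at time $s'$ with conditional probability at least $1/3$. Hence, in a state which is $\kappa$-sparse on $Q$,
\begin{equation}\label{eq:visit}
\bbE[\text{number of particles whose path $\omega$ visits }Q]\le3\kappa|I|.
\end{equation}
Call $Q$ \emph{$\ell$-calm} if the sum of $S^2$ over these particles is less than $\ell^2$. Markov's inequality for the sum of $\min(S,\ell)^2$ gives
\begin{equation}\label{eq:calm}
\bbP(Q\text{ is not $\ell$-calm})\le3\kappa|I|h(\ell)/\ell.
\end{equation}
In an $\ell$-calm rectangle, every chain has steps shorter than $\ell$ and total duration less than $\ell^2$.

An \emph{$\ell$-box} is a rectangle $[s,s+2\ell^2]\times[x,x+3\ell]$. It is \emph{traversed} if it contains a chain whose first and last positions differ by at least $\ell$. This is the case whenever a chain with steps of length at most $\ell$ passes from one side of $(x,x+3\ell)$ to the other during $[s,s+2\ell^2]$. Let $p_\kappa(\ell)$ be the supremum of the probability of being traversed, over all $\ell$-boxes and all states which are $\kappa$-sparse on the taller rectangle $[s,s+9\ell^2]\times[x,x+3\ell]$. Throughout this section, the chains of a state consist of particles of $V$ only, and $D$ is arbitrary.

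\paragraph{A quadratic recursion}
Set $C_0=4000$.

\begin{lemma}\label{lem:square}
For all $\kappa\in(0,\lambda]$ and $\ell>0$, we have $p_\kappa(7\ell)\le C_0\,p_\kappa(\ell)^2+C_0\,\kappa h(\ell)$.
\end{lemma}
\begin{proof}
By \eqref{eq:calm}, a $7\ell$-box with corner $(s,x)$ is $\ell$-calm except with probability $63\kappa h(\ell)$. In that case a traversing chain lies in a time window $[s+i\ell^2,s+(i+2)\ell^2]$ with $0\le i\le98$, and it passes across an interval $(x+j\ell,x+(j+6)\ell)$ with $0\le j\le15$. It thus traverses two adjacent $\ell$-boxes, the second with particles of strictly later rounds than the first. There are fewer than $C_0$ such ordered pairs of boxes. For each pair, apply Lemma~\ref{lem:markov}(a) at the round in which the first box is first traversed. This bounds the probability by $p_\kappa(\ell)^2$.
\end{proof}

\paragraph{Many chances to block the front}
Consider the sets
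\[B=[0,4]\times[-14,17],\qquad A=B\cap\big(\{t\le1,x\le1\}\cup\{x\le-13\}\big),\qquad E=B\cap\big(\{x\ge16\}\cup\{t\ge3,x\ge-12\}\big).\]
Given a scale $\ell$ and an \emph{anchor} $(s,z)$, we transport them by $(t,x)\mapsto(s+\ell^2t,z+\ell x)$. The anchor is \emph{blocked at scale $\ell$} if no chain in the image of $B$ starts in the image of $A$ and ends in the image of $E$. Let $q_\kappa(\ell)$ be the infimum of the probability of this event, over all anchors and all states which are
\begin{equation}\label{eq:admissible}
\kappa\text{-sparse on the image of }[0,9]\times[-14,17],\qquad \kappa/2\text{-sparse on the image of }[0,9]\times[-13,-12].
\end{equation}
The anchor is blocked if no path visits the image of $B$, so \eqref{eq:visit} gives
\begin{equation}\label{eq:q0}
q_\kappa(\ell)\ge e^{-93\lambda\ell}.
\end{equation}

\begin{lemma}\label{lem:block}
For every integer $m\ge16$ there is $K=K(m)\ge1$ such that the following holds for all $\kappa\in(0,\lambda]$ and $\ell>0$. If $\eps:=p_{\kappa/2}(\ell)+\lambda h(\ell)\le1/(4K)$, then
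\begin{align}
q_\kappa(20m\ell)&\ge\tfrac18\min(1,m\,q_\kappa(\ell)),\label{eq:q}\\
p_\kappa(800m\ell)&\le10^6(1-q_\kappa(\ell))^m+K\eps.\label{eq:p}
\end{align}
\end{lemma}

\begin{proof}
Write $N=20m\ell$ and $q=q_\kappa(\ell)$. Constants in $O(\cdot)$ depend only on $m$. Fix an anchor at scale $N$, take it as the origin of coordinates, and write $A_N,B_N,E_N$ for the corresponding images. Consider a state satisfying the first condition of \eqref{eq:admissible} at scale $N$. The second condition is not used before Step 5.

By \eqref{eq:calm}, with probability $1-O(\eps)$ no particle of size larger than $\ell$ visits $B_N$. Conditioning on this event just removes these particles from $V$, and we work in the resulting state. Then every step of a chain in $B_N$ has length at most $\ell$ and duration at most $\ell^2$.

Call a particle \emph{tagged} if it ends a chain in $B_N$ which starts in $A_N$. For $0\le j<m$, we make \emph{attempt $j$} in the first round in which a tagged particle is infected at a position at least $14N+20j\ell$, provided that the time $s$ of this round is at most $2N^2$. Let $z$ be the rightmost position of a tagged particle of this round. Then $14N\le z\le14N+20j\ell+\ell\le15N$, and all tagged particles so far were infected in $\{t\le s,x\le z\}$. The attempt \emph{succeeds} if $(s,z)$ is blocked at scale $\ell$ in the residual state. Write $s'=s+4\ell^2$.

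\smallskip\noindent\emph{Step 1: if a tagged particle is infected in}
\begin{equation}\label{eq:forbidden}
\{t\le s',\ x\ge z+16\ell\}\cup\{s'-\ell^2\le t\le s',\ x\ge z-12\ell\},
\end{equation}
\emph{then the attempt has failed by that round.} Take the first point of its chain in the set \eqref{eq:forbidden}. It belongs to a round after the attempt and lies in the image of $E$. Follow the chain backwards from there, as long as its points belong to rounds after the attempt and have positions at least $z-14\ell$. The last point reached has a predecessor, since the chain starts in $\{x\le N\}$. This predecessor lies in $\{t\le s,x\le z\}$ or in $\{x<z-14\ell\}$. Either way, the last point reached is in the image of $A$, as required.

In particular, if attempt $j+1$ is made, then the outcome of attempt $j$ is known by that round.

\smallskip\noindent\emph{Step 2: after the round of an attempt, the residual state is $\kappa/2$-sparse on every rectangle in}
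\begin{equation}\label{eq:depleted}
\left\{s\le t\le9N^2,\ 7N\le x\le z-2\sqrt{t-s}\right\}.
\end{equation}
Let $U$ and $u$ witness the sparseness at scale $N$. There is a chain from a point $(t_*,y_*)\in A_N$ to $(s,z)$. By (O), each remaining path satisfies $\omega(t_*)<y_*\le N$ or $\omega(s)>z$. The heat kernel $g_t$ satisfies $g_t(x-y)\le e^{-(x-v)^2/(2t)}g_t(v-y)$ whenever $v$ lies between $x$ and $y$. So, at a point $(t,x)$ of \eqref{eq:depleted} with $t>s$, the paths of $U$ of these two kinds have density at most
\[e^{-(x-N)^2/(2(t-t_*))}u(t,N)+e^{-(z-x)^2/(2(t-s))}u(t,z)\le2e^{-2}\kappa\le\kappa/2.\]

It follows that the residual state satisfies \eqref{eq:admissible} at scale $\ell$ for the anchor $(s,z)$. Each attempt therefore succeeds with conditional probability at least $q$. Let $\cA$ be the event that some attempt succeeds, $\cB$ the event that all $m$ attempts are made and fail, and $\cC=(\cA\cup\cB)^c$. Summing over the first successful attempt for the second inequality, we obtain
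\begin{equation}\label{eq:AB}
\bbP(\cB)\le(1-q)^m,\qquad\bbP(\cA)\ge mq\,\bbP(\cB).
\end{equation}

\noindent\emph{Step 3: given $\cA$, with probability $1-O(\eps)$ no tagged particle is infected in $\{x\ge16N\}$.} Condition on the exploration up to the time $s'$ of the first successful attempt. In the residual state, with probability $1-O(\eps)$, the rectangle $B_N$ is $\ell$-calm and none of the $\ell$-boxes
\[[s',s'+2\ell^2]\times[z-11\ell,z-8\ell],\qquad[s'+i\ell^2,s'+(i+2)\ell^2]\times[7N,7N+3\ell]\quad(0\le i\le4N^2/\ell^2)\]
is traversed. Indeed, the taller rectangles of these boxes lie in \eqref{eq:depleted}.

Assume this, and suppose that a chain in $B_N$ goes from $A_N$ to $\{x\ge16N\}$. Its \emph{late part}, made of the points after time $s'$, is non-empty by Step 1 and lasts less than $\ell^2$. If the late part visits $\{x\le7N\}$, it traverses a box of the second kind. Otherwise its first point has a predecessor. This predecessor has its time in $[s'-\ell^2,s']$, and so its position is less than $z-12\ell$ by Step 1. Then the late part starts in $\{t\le s'+\ell^2,x\le z-11\ell\}$ and traverses the first box. Both cases are excluded.

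\smallskip\noindent\emph{Step 4: proof of \eqref{eq:p}.} If a tagged particle is infected in $\{t\le2N^2,x\ge16N\}$, then all attempts are made, so $\cA\cup\cB$ occurs. By \eqref{eq:AB} and Step 3, this has probability at most $(1-q)^m+O(\eps)$, also without the initial conditioning.

Now take a $40N$-box with corner $(s_0,x_0)$ and a state which is $\kappa$-sparse on its taller rectangle. With probability $1-O(\eps)$ the box is $\ell$-calm. Suppose that a chain then traverses it, say from position $y$ to the right. Choose $z_0\in x_0+N\bbZ$ with $y\le z_0-14N<y+N$. A part of the chain goes from $\{x\le z_0+N\}$ to $\{x\ge z_0+16N\}$ inside $[z_0,z_0+17N]$, in time less than $\ell^2$. So the event just estimated occurs for an anchor $(s_0+iN^2,z_0)$ with $0\le i\le3200$, at which the first condition of \eqref{eq:admissible} holds. Counting also the reflected events, there are at most $10^6$ possibilities. This proves \eqref{eq:p}.

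\smallskip\noindent\emph{Step 5: proof of \eqref{eq:q}.} Assume now the second condition of \eqref{eq:admissible} as well. In Step 3 we may then also require that no box $[s'+i\ell^2,s'+(i+2)\ell^2]\times[-13N,-13N+3\ell]$ with $0\le i\le 4N^2/\ell^2$ is traversed. Suppose that a chain in $B_N$ goes from $A_N$ to $\{t\ge3N^2,x\ge-12N\}$. Its late part starts after time $3N^2-\ell^2>s'+\ell^2$, and so it is the whole chain. A point of $A_N$ at such a time has $x\le-13N$, so the chain traverses one of the new boxes. Thus, given $\cA$, the origin is blocked at scale $N$ with probability $1-O(\eps)$.

On $\cC$ the last attempt is not made, so any tagged particle in $E_N$ lies in $\{t>2N^2,x\ge-12N\}$. If $B_N$ is $\ell$-calm, its chain starts after time $N^2$, hence in $\{x\le-13N\}$. It then traverses a box $[i\ell^2,(i+2)\ell^2]\times[-13N,-13N+3\ell]$ with $0\le i\le 4N^2/\ell^2$. So the probability that $\cC$ occurs and the origin is not blocked is $O(\eps)$.

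Take $K$ so large that each of the errors $O(\eps)$ is at most $K\eps\le1/4$. If $\bbP(\cC)\ge1/2$, the origin is blocked with probability at least $1/4$. Otherwise $\bbP(\cA)+\bbP(\cB)\ge1/2$, and \eqref{eq:AB} yields $\bbP(\cA)\ge\frac14\min(1,mq)$. In both cases the origin is blocked with probability at least $\frac3{16}\min(1,mq)$. Undoing the initial conditioning costs a factor of at most $3/4$, which gives \eqref{eq:q}.
\end{proof}

\paragraph{Doubling the density}
Fix $m\ge16$ with $10^6(7/8)^m\le1/(4C_0)$, and then $\eta>0$ with $K(m)(2C_0+1)\eta<1/(4C_0)$. Assume \eqref{eq:h} and write $\overline p_\kappa=\limsup_{\ell\to\infty}p_\kappa(\ell)$. Lemma~\ref{lem:square} gives $\overline p_\kappa\le C_0\overline p_\kappa^{\,2}+C_0\eta$, so
\begin{equation}\label{eq:boost}
\overline p_\kappa\le1/(2C_0)\quad\Longrightarrow\quad\overline p_\kappa\le2C_0\eta.
\end{equation}
We show that $\overline p_\kappa\le1/(2C_0)$ for every $\kappa\in(0,\lambda]$.

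First let $\kappa$ be so small that $63\kappa\le1/(2C_0)$ and $C_0\kappa\sup h\le1/(4C_0)$. By \eqref{eq:visit}, $p_\kappa(\ell)\le9\kappa\ell\le1/(2C_0)$ for $\ell\le7$. Lemma~\ref{lem:square} propagates this bound to all $\ell$.

Next suppose that the claim holds for $\kappa/2$. By \eqref{eq:h} and \eqref{eq:boost}, the quantity $\eps$ of Lemma~\ref{lem:block} satisfies $K\eps\le1/(4C_0)$ for all $\ell\ge\ell_0$, say. Then \eqref{eq:q} gives $q_\kappa(20m\ell)\ge\min(1/8,2q_\kappa(\ell))$ for $\ell\ge\ell_0$. By \eqref{eq:q0}, $q_\kappa$ is bounded away from $0$ on $[\ell_0,20m\ell_0]$, so $q_\kappa(\ell)\ge1/8$ for all large $\ell$. Now \eqref{eq:p} gives the claim for $\kappa$. After finitely many doublings we reach $\lambda$, and so $\overline p_\lambda\le2C_0\eta$.

\paragraph{Extinction}
Condition on the first $k$ rounds of the original epidemic, and take $\ell$ so large that $D_k\subset[0,\ell^2]\times[-\ell,\ell]$. Consider the event that, in the residual state, $Q=[0,2\ell^2]\times[-4\ell,4\ell]$ is $\ell$-calm and neither of the boxes $[0,2\ell^2]\times\pm[\ell,4\ell]$ is traversed. Its probability is at least $1-24\lambda h(\ell)-2p_\lambda(\ell)$, which exceeds $1/2$ for large $\ell$.

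Every particle infected later ends a chain which starts in $D_k$. On our event, such a chain cannot leave $Q$ through the top, by calmness, or through the sides, since it would traverse a box. Only finitely many paths visit $Q$. Thus the conditional probability of $\tau<\infty$ given the first $k$ rounds is at least $1/2$ for every $k$. L\'evy's zero--one law gives $\tau<\infty$ almost surely.\qed

\section{Proof of Theorem~\ref{thm:main}(ii)}
If the front has recently been fast on all scales above $w$, it infects order $\lambda w$ particles in an interval of length $w$. One of them is then likely to live long and carry the infection quickly across the next interval. We show that, for the front to stop, this mechanism must fail on a set of dyadic intervals which is too costly for a Peierls argument. All estimates in this section hold conditionally on the mark of the initial particle.

Let $C$ be a large universal constant, fixed below, and $b=C/\lambda$. If $\lambda\underline\beta>C$, there is $w_0$ such that $\bbP(L>w^2)\ge b/w$ for all $w\ge w_0$. Let $\sigma(x)\in[0,\infty]$ be the first time at which a zone meets $[x,\infty)$. It is non-decreasing and vanishes for $x\le1$. It suffices to show that, with positive probability, $\sigma$ is finite everywhere.

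\paragraph{Slow and clear cells}
A \emph{cell} of \emph{level} $j\in\bbZ$ and \emph{index} $i\ge0$ is an interval $(iw,(i+1)w]$ with $w=2^j$. Its two halves are its \emph{children}. It is \emph{slow} if $\sigma(iw)<\infty$ and $\sigma((i+1)w)>\sigma(iw)+w^2$. Every slow cell has a slow child.

A cell $J=(a-w,a]$ with $a\ge2w$ is \emph{clear} if $\sigma(a)<\infty$ and, for every $k\ge0$, the interval $(a-2\cdot4^kw,a]$ contains no slow cell of length $2^kw$. We claim that then
\begin{equation}\label{eq:holder}
\sigma(a)-\sigma(a-r)\le16\,w^{1/2}r^{3/2}\qquad\text{for all }r\ge w.
\end{equation}
Indeed, let $k\ge0$ be minimal with $4^kw\ge r$, and let $a'$ be the largest multiple of $2^kw$ not exceeding $a$. The interval $(a',a]$ is a union of cells of distinct lengths $2^iw$ with $0\le i<k$, and the one of length $2^iw$ lies in $(a-2^{i+1}w,a]$. Together with at most $2^k$ cells of length $2^kw$ just left of $a'$, they cover $(a-r,a]\cap(0,\infty)$. None of these cells is slow. So the left side of \eqref{eq:holder} is at most $2\cdot8^kw^2\le16w^{1/2}r^{3/2}$.

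\paragraph{Many infections in a clear cell}
Say that a particle \emph{counts for} $J=(a-w,a]$ if its infection point $(t,y)$ satisfies $y\in J$ and $t\le\sigma(a)$. Call $J$ \emph{rich} if at least $c_2\lambda w$ particles count for it, where $c_2$ is the constant of the next lemma.

\begin{lemma}\label{lem:rich}
There is a universal $c_2>0$ such that $\bbP(J\text{ is clear but not rich})\le18(a/w)^{3/2}e^{-c_2\lambda w/4}$.
\end{lemma}
\begin{proof}
For a multiple $s_0\ge0$ of $w^2$, consider the particles with
\begin{equation}\label{eq:tube}
|\omega(s_0-s)-(a-w/2)|\le\tfrac{w}{100}\max(1,s/w^2)^{2/3}\qquad\text{for all }s\in[0,s_0].
\end{equation}
With positive probability, $|W(s)|\le\frac1{200}\max(1,s)^{2/3}$ for all $s\ge0$. By time reversal and scaling, the number of particles satisfying \eqref{eq:tube} is thus Poisson with mean at least $2c_2\lambda w$, for a universal $c_2>0$. Except with the probability in the statement, it is at least $c_2\lambda w$ for every $s_0\le17w^{1/2}a^{3/2}$.

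Suppose that $J$ is clear and choose $s_0\in[\sigma(a),\sigma(a)+w^2)$. By \eqref{eq:holder}, $s_0\le17w^{1/2}a^{3/2}$. A path satisfying \eqref{eq:tube} has $\omega(0)\ge a-w/2-17^{2/3}a/100>0$ and $\omega(\sigma(a))\in J$. By (O), the particle is infected at some point $(t,y)$ with $t\le\sigma(a)$.

It remains to see that $r=|y-(a-w/2)|$ is less than $w/2$. If not, \eqref{eq:tube} gives $s_0-t\ge1000w^{1/2}r^{3/2}$. On the other hand $t\ge\sigma(y)\ge\sigma(a-2r)$, so \eqref{eq:holder} gives $s_0-t\le17w^{1/2}(2r)^{3/2}$, a contradiction.
\end{proof}

\paragraph{Obstacles are unlikely}
A clear cell $(a-w,a]$ is an \emph{obstacle} if $\sigma(a+w)>\sigma(a)+w^2/4$. We show that, for a universal $c_3>0$ and any fixed finite family $\cJ$ of cells of length at least $w_0$,
\begin{equation}\label{eq:obstacles}
\bbP(\text{all cells of $\cJ$ are rich obstacles})\le\theta^{|\cJ|},\qquad\text{where }\theta=e^{-c_2c_3C}.
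\end{equation}
We may include in each mark a uniform variable $\xi\in(0,1)$ of which $L$ is a non-increasing function. For $w=2^j\ge w_0$, let $H_j$ be the set of marks with $b/(2w)<\xi<b/w$ and $W(w^2/4)\ge2w$. These sets are disjoint, they have probabilities $c_3b2^{-j}$, and $L>w^2$ on $H_j$. So a cell of level $j$ is not an obstacle if a particle with mark in $H_j$ counts for it.

Reveal the marks one at a time, in the order of the rounds. The cells for which a particle counts are known before its mark is revealed, and they have distinct levels. Let $H$ be the union of the sets $H_j$ over the levels of those cells which belong to $\cJ$. Give the particle the factor $e^{\cM(H)}$ if its mark is not in $H$, and $0$ otherwise. By Lemma~\ref{lem:markov}, this factor has conditional mean at most 1, so the products of the factors form a non-negative supermartingale. On the event in \eqref{eq:obstacles} its limit is at least $e^{c_2c_3\lambda b|\cJ|}$, which proves \eqref{eq:obstacles}. We fix $C$ so that $49\sqrt\theta\le1/2$.

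\paragraph{A walk through slow cells}
Call the cells of index $4,5,6,7$ \emph{principal}. They partition $(0,\infty)$, and every cell of index at most 3 is a union of principal cells. If $\sigma$ is infinite somewhere, then there is a leftmost slow principal cell $I_0$. Let $n$ be its level, and suppose that $n$ is large.

We construct a sequence of slow cells starting from $I_0$. Given the current cell $I$, let $(a,a+w]$ be its parent and $J=(a-w,a]$.
\begin{itemize}[nosep]
\item If $J$ is clear, then it is an obstacle, since $I$ is slow and has length $w/2$. We record $J$ and \emph{descend} to a slow child of $I$.
\item Otherwise, for some $k\ge0$, there is a slow cell of length $2^kw$ in $(a-2\cdot4^kw,a]$. We \emph{climb} to it. This raises the level by $k+1$, and there are at most $2^{k+1}$ possible destinations for each $k$.
\end{itemize}
We stop on reaching level $\lfloor n/2\rfloor$.

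Right endpoints never increase along the walk, and a climb leads entirely to the left of the current cell. So no cell of the walk contains an earlier one. In particular, a visited cell of index at most 3 would be a union of principal cells to the left of $I_0$. These are not slow, so neither is their union. Hence all visited cells have index at least 4, which ensures $a\ge2w$ above. The visited cells are distinct and lie in $(0,2^{n+3}]$, so the walk terminates.

Let $d$ be the number of descents. Then $d\ge n/2$, and the climbs raise the level by at most $d$ in total. Each obstacle is recorded at most twice, so there are at least $d/2$ distinct ones. Encode a descent by one of two letters. Encode a climb by $k+1$ levels by $k+1$ binary digits with the last one flagged, which uses four more letters. This shows that there are at most $4\cdot7^{2d}$ walks with given $n$ and $d$. By \eqref{eq:obstacles} and Lemma~\ref{lem:rich}, the probability that $I_0$ exists and has level $n$ is at most
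\[\sum_{d\ge n/2}4\big(49\sqrt\theta\big)^d+2^{n+4}\cdot18\cdot2^{3(n+3)/2}\exp\left(-c_2\lambda2^{\lfloor n/2\rfloor}/4\right).\]
Choose $n_0$ so that the sum of these bounds over $n\ge n_0$ is at most $1/2$.

With positive probability, the initial particle has $L\ge1/16$ and $W(1/16)\ge2^{n_0+2}$. Then no principal cell of level less than $n_0$ is slow, because those not contained in $(0,1]$ have length at least $1/4$. Given such an initial mark, $\sigma$ is finite everywhere with probability at least $1/2$.\qed

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}
Fix $\lambda$, and set $w=\alpha^{-1/2}$ and $\rho=\lambda w$. We assume throughout that $w$ is large depending on $\lambda$. An infected particle travels a distance of order $w$, so about $\rho$ particles take part in moving the front. We show that the cost of stopping them is exponential in $\rho$.

We use one result from \cite[Section 2 and Appendix A]{HL}, obtained there by comparison with the model without removal. There are $c_1,C_1,T_1>0$, depending only on $\lambda$, such that
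\begin{equation}\label{eq:linear}
\bbP\big(\text{some infected particle is outside }(-C_1T,C_1T)\text{ at a time }t\le T\big)\le e^{-c_1T}\qquad\text{for }T\ge T_1.
\end{equation}

\paragraph{The front rarely stops}
Write $\sigma_j=\sigma(jw)$. Call \emph{stage $j$} the exploration interrupted as in Lemma~\ref{lem:markov}(c) with $x=jw$. Let $\cG_j$ be the event that $\sigma_i\le\sigma_{i-1}+w^2$ for $1\le i\le j$, and that a zone of stage $j$ meets $[(j+1)w,\infty)$ by time $\sigma_j+w^2$. A particle is a \emph{runner} if $L\ge w^2$ and $W(w^2)\ge2w$. This has a universal probability $c_4>0$. If the initial particle is a runner, then $\cG_1$ occurs.

Condition on stage $j$ and assume $\cG_j$. Consider the runners whose path satisfies
\[\omega(t)\in(jw,jw+w/2)\ \text{ for }t\in[\sigma_j,\sigma_j+w^2],\qquad\omega(\sigma_j-s)>jw-(s/w-w)^+\ \text{ for }s\in[0,\sigma_j].\]
Such a path starts to the right of $0$, and it is to the right of $iw$ during $[\sigma_{i-1},\sigma_i]$ for each $1\le i\le j$. So it belongs to the residual set of Lemma~\ref{lem:markov}(c). By time reversal and scaling, these runners have intensity at least $c_5\rho$ for a universal $c_5>0$.

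If there is such a runner, it is infected by stage $j+1$. Otherwise, apply (O) to a chain leading to the particle of stage $j+1$ whose zone meets $[(j+1)w,\infty)$ at time $\sigma_{j+1}$. This gives $\omega(\sigma_{j+1})\ge(j+1)w-1$, which is impossible since $\sigma_{j+1}\le\sigma_j+w^2$. The runner is thus infected to the right of $jw$ by time $\sigma_{j+1}$, and $\cG_{j+1}$ occurs. Hence
\[\bbP(\cG_n)\ge c_4(1-e^{-c_5\rho})^{n-1}.\]

Take $T\ge\max(1,T_1)$ and $n=\lceil(C_1T+1)/w\rceil\le1+T/2$. On $\cG_n\cap\{\tau<T\}$ the event in \eqref{eq:linear} occurs, so
\[\bbP(\tau\ge T)\ge c_4\exp\left(-e^{-c_5\rho}T\right)-e^{-c_1T}.\]
As $e^{-c_5\rho}\le c_1/2$, the last term is at most half of the previous one once $T$ exceeds some $T_2=T_2(\lambda)$. For $T\le T_2$ we have $\bbP(\tau\ge T)\ge e^{-\alpha T_2}\ge1/2$. This proves the lower bound.

\paragraph{The cost of stopping both fronts}
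For the upper bound we use the original description, in which each particle keeps following its path $\omega$ after infection. Lemma~\ref{lem:markov} holds for it too (see Appendix~\ref{app}). Let $\Delta=w^3$. For $j\Delta\le\tau$, let $R_j$ be the rightmost position of an infected particle at time $j\Delta$, and set
\[Y_i=\Big\lceil\max_{0\le j\le i}(R_j+jw^2)\Big\rceil-iw^2\ \ge R_i.\]
Define $Y_i'$ symmetrically on the left. Let
\[\phi_i(y)=e^{-|y-Y_i|/(2w)}+e^{-|y-Y'_i|/(2w)}+e^{-w},\]
and let $\Sigma_i$ be the sum of $\phi_i$ over the positions of the particles which are infected at time $i\Delta$. We claim that, given the history of the infected and removed particles up to time $i\Delta\le\tau$,
\begin{equation}\label{eq:attempt}
\bbP\big(\tau<(i+1)\Delta\mid\text{history}\big)\ge e^{-2\Sigma_i-10\rho}.
\end{equation}

Ask each currently infected particle to be removed within time $\Delta$ and, until then, to be between $Y_i'-4w+s/w$ and $Y_i+4w-s/w$ at time $i\Delta+s$. The process $e^{(W(s)+s/w)/(2w)}\mathbf 1_{s<L}$ is a supermartingale, so
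\[\bbP\Big(\sup_{s\le L}(W(s)+s/w)\ge r\Big)\le e^{-r/(2w)}.\]
A particle at $y$ therefore fails to comply with probability at most $\min(\phi_i(y),1/2)$. By the Markov property the particles do so independently, and all of them comply with probability at least $e^{-2\Sigma_i}$.

Let $j$ attain the maximum in the definition of $Y_i$. A susceptible particle which started to the right of $0$ has $\omega(j\Delta)>R_j+1$, by (O). To be infected by a complying particle, it must later reach the line $R_j+2+4w-(t-j\Delta)/w$. Since $\bbE\sup_s(W(s)-s/w)=w/2$, such paths have $\mu$-measure at most $\lambda(1+4w+w/2)\le5\rho$. The same holds on the left. By Lemma~\ref{lem:markov}(b), given also the futures of the infected particles, no such susceptible particle exists with probability at least $e^{-10\rho}$. This proves \eqref{eq:attempt}.

\paragraph{Few particles near the fronts}
Let $T=n\Delta$ with $n\ge1$. Suppose that $\tau\ge T$ and that the event in \eqref{eq:linear} does not occur. Then $(Y_i+iw^2)_{i<n}$ is a non-decreasing sequence of integers in $[0,(C_1+2)T]$, and similarly on the left. So the number of possible sequences $(Y_i,Y_i')_{i<n}$ is at most
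\[\big(e(1+(C_1+2)w^3)\big)^{2n}\le e^{\rho n}.\]
Fix one of them, and let $f(\omega)\in[0,3]$ be the maximum of $\phi_i(\omega(i\Delta))$ over those $i<n$ with $|\omega(i\Delta)|\le C_1T$, or $0$ if there are none. By \eqref{eq:visit},
\[\int f\,\md\mu\le8\rho n+6\lambda C_1Te^{-w}\le9\rho n.\]
A particle is infected at no more than $1+\alpha L$ of the times $i\Delta$. So, if the fixed sequence is the actual one, $\sum_{i<n}\Sigma_i$ is at most the sum $X$ of $(1+\alpha L)f(\omega)$ over all particles. By convexity, $\bbE e^{(1+\alpha L)x/6}-1\le x$ for $x\in[0,3]$. The exponential formula for Poisson processes, with a factor 4 for the initial particle, gives $\bbE e^{X/6}\le4e^{9\rho n}$. Hence $\bbP(X>72\rho n)\le4e^{-3\rho n}$.

If $\sum_{i<n}\Sigma_i\le72\rho n$, then $\Sigma_i\le144\rho$ for at least $n/2$ indices $i<n$. By \eqref{eq:attempt}, at each such index the infection dies before the next one with conditional probability at least $e^{-300\rho}$. Altogether,
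\[\bbP(\tau\ge n\Delta)\le e^{-c_1n\Delta}+4e^{-2\rho n}+\left(1-e^{-300\rho}\right)^{n/2}\le6\exp\left(-\tfrac n2e^{-300\rho}\right).\]
For arbitrary $T\ge0$, take $n=\lfloor T/\Delta\rfloor$ and use $2\Delta\le e^\rho$ to get $\bbP(\tau\ge T)\le10\exp(-e^{-301\rho}T)$. The estimate on $\bbE\tau$ follows by integrating the two bounds.\qed

\appendix
\section{The unexplored particles}\label{app}

We first check that only finitely many particles are infected by time $T$, from any state. Up to that time, the path and the zone of a particle lie within distance $1+\max_{[0,T]}|W|$ of $\omega([0,T])$. These intervals form a stationary Boolean model on $\bbR$ with integrable lengths. A given point is uncovered with positive probability, so by ergodicity there are uncovered points arbitrarily far in both directions. The infection cannot cross them by time $T$, and only finitely many of the intervals meet a bounded set.

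\begin{proof}[Proof of Lemma~\ref{lem:markov}]
Let $\Pi$ be the Poisson process on $V$, and let $F(\Pi)$ be the set of particles infected before the interruption. Call a finite set $F$ of particles \emph{consistent} if the exploration of $F$ alone infects all of $F$ and is then interrupted. Let $V'(F)$ be the set described in the lemma, computed from this exploration. By induction on the rounds, a finite $F\subset\Pi$ equals $F(\Pi)$ if and only if it is consistent and $\Pi\setminus F\subset V'(F)$. Moreover $\nu(V\setminus V'(F))<\infty$, as all the excluded paths meet a compact set. The multivariate Mecke equation \cite[Theorem 4.4]{LP} gives, for measurable $g\ge0$,
\begin{equation}\label{eq:mecke}
\bbE\big[g(F(\Pi),\Pi\setminus F(\Pi));\,|F(\Pi)|=n\big]=\frac1{n!}\int_{V^n}\mathbf 1_{F\text{ consistent}}\;e^{-\nu(V\setminus V'(F))}\,\bbE\big[g(F,\Pi\cap V'(F))\big]\,\nu^{\otimes n}(\md F).
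\end{equation}
This is the first assertion.

Now consider the original epidemic, interrupted after round $k$. The weight $\mathbf 1_{F\text{ consistent}}\,e^{-\nu(V\setminus V'(F))}$ depends on the particles of round $k$ only through their paths stopped on first meeting $D_{k-1}$. Since $\nu=\mu\otimes\cM$, their marks are conditionally independent with law $\cM$.
\end{proof}

Finally, in the original description of the model a particle is a pair $(\omega,L)$, and $W$ is replaced by the increments of $\omega$ after the infection time. Both arguments above apply to it. In particular \eqref{eq:mecke} holds, with the same weight as a function of the stopped paths and the marks. By the strong Markov property under $\mu$, the increments after first meeting $D_{k-1}$ form a Brownian motion independent of the stopped path. By induction on $k$, the stopped paths and the marks of the infected particles have the same joint law in the two descriptions.

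\end{document}
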